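\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\gr}{\textsc{Grundy Coloring}\xspace}
\newcommand{\csp}{\textsc{Binary CSP}\xspace}
\newcommand{\defparproblem}[4]{\par\medskip\noindent
\fbox{\begin{minipage}{0.97\textwidth}
#1\hfill\textbf{Parameter:} #3\\
\textbf{Input:} #2\\
\textbf{Question:} #4
\end{minipage}}\par\medskip}

\title{Grundy Coloring, One Half-Graph per Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Grundy number} of a graph is the number of colors that the first-fit
heuristic spends on its worst vertex ordering, and \gr asks whether this number is
at least $q$. Aboulker, Bonnet, Kim, and Sikora [STACS '20] proved that the problem
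is W[1]-complete, and that an $f(q)n^{o(2^{q-\log q})}$-time algorithm would
contradict the Exponential Time Hypothesis. We give a short proof of their theorem.

We reduce from binary constraint satisfaction. Each variable becomes a single
half-graph, each allowed pair of values becomes a twelve-vertex gadget, and the
constraints are the vertices of a binomial tree. An instance with $m$ constraints
requires only $\log m+O(1)$ colors. The paths of half-graphs and the pruned binomial
trees of the original proof are no longer needed, and neither are the lemmas that
control their colorings.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{first-fit} heuristic receives the vertices of a graph $G$ one at a time,
and gives each of them the least positive integer that is absent from its
neighborhood so far. The outcome depends on the order of arrival. The maximum number
of colors over all orders is the \emph{Grundy number} $\Gamma(G)$, studied in
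particular by Christen and Selkow~\cite{CS79}. In \gr one has to decide whether
$\Gamma(G)\geqslant q$.

This takes linear time on trees~\cite{HHB82}. On general graphs, a positive answer
is always certified by at most $2^{q-1}$ vertices~\cite{GKL99,Zaker06}, so exhaustive
search runs in time $f(q)n^{2^{q-1}}$. Whether the exponent can be made independent
of $q$ remained open for years~\cite{HS13,BFKS18}. Aboulker, Bonnet, Kim, and
Sikora~\cite{ABKS} showed that the problem is W[1]-complete, and that the Exponential
Time Hypothesis (ETH) excludes time $f(q)n^{o(2^{q-\log q})}$. Later, Agrawal et
al.~\cite{ALPSV25} proved fixed-parameter tractability on $K_{t,t}$-free graphs for
every fixed~$t$. We know of no proof of the hardness theorem besides that
of~\cite{ABKS}.

\medskip
\noindent\textbf{Our contribution: a half-graph is a variable.}
We reprove the theorem of Aboulker et al.\ in full (Theorem~\ref{thm:main}). For a
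variable $x$, take the statements ``$x\geqslant a$'' and ``$x\leqslant a$'' as
vertices, and join two of them when they contradict each other. This is a half-graph,
and its vertices of color~1 form a consistent set of statements. All the constraints
on $x$ can read its value from this one half-graph. We then place the constraints on
the vertices of a binomial tree. A count of vertices shows that the target color is
reached only if the whole tree is colored above~6, and each vertex of the tree can
find a neighbor of color~6 only by selecting a pair that satisfies its constraint.

Several ideas are borrowed. From~\cite{ABKS} we take the use of half-graphs, the
bound of~3 on their Grundy number, their insulation by vertices of small degree, the
forcing of color~1 through a neighbor of color~2, and the device of discarding the
lowest colors. Gathering many tests with a binomial tree of logarithmic order also
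comes from~\cite{ABKS}, which builds on Bonnet et al.~\cite{BFKS18}. Describing a
value by threshold statements is the \emph{order encoding} of SAT solving (see
e.g.~\cite{TTKB09}). What is new is the construction and its analysis. We prove every
fact about Grundy colorings that we use, and cite only general results of
parameterized complexity (Section~\ref{subsec:problems}).

\medskip
\noindent\textbf{Limits and further questions.}
Recent preprints announce that the ETH is false~\cite{OpenAI26,Claude26};
see~\cite{KPSXZ26} for a discussion. We make no use of them. Our reduction
(Proposition~\ref{prop:reduction}) is unconditional. It gives the W[1]-hardness, and
it carries lower bounds on the exponent for \csp over to \gr whatever hypothesis they
rest on. A factor $\Theta(q)$ still separates the exponents $2^{q-\log q}$ and
$2^{q-1}$. Since $2^q$ is linear in the number of constraints, this loss is entirely
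inherited from the logarithm in Theorem~\ref{thm:marx} below.

\medskip
\noindent\textbf{Organization of the rest of the paper.}
Section~\ref{sec:prelim} contains the definitions and the cited results.
Section~\ref{sec:barriers} compares our approach with the original one, and is not
needed for the proof, which is given in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, logarithms are in base 2, and $[N]:=\{1,\ldots,N\}$.

\subsection{Half-graphs}

Let $x$ be a variable ranging over $[N]$. The \emph{half-graph} $H_x$ has $2N$
vertices, called \emph{literals} and written $[x\geqslant a]$ and $[x\leqslant a]$
for $a\in[N]$. Its edges are the contradictory pairs:
\[
  [x\geqslant a]\text{ is adjacent to }[x\leqslant b]
  \quad\text{if and only if}\quad a>b.
\]
Thus $H_x$ is bipartite, with one side for each direction of inequality.

\subsection{Grundy colorings and binomial trees}\label{subsec:grundy}

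A \emph{Grundy coloring} of a set $S\subseteq V(G)$ is a proper coloring $c$ of
$G[S]$ by positive integers in which every $v\in S$ has a neighbor of each color
smaller than $c(v)$. Its \emph{order} is its largest color. First-fit always outputs
a Grundy coloring of $V(G)$. Conversely, it reproduces any Grundy coloring of $S$ if
the vertices of $S$ arrive first, sorted by color. Hence $\Gamma(G)$ is the maximum
order of a Grundy coloring of a subset of $V(G)$.

\defparproblem{\gr}{A graph $G$ and a positive integer $q$.}{$q$}{Is
$\Gamma(G)\geqslant q$?}

The \emph{binomial tree} $T_1$ is a single vertex, and $T_{p+1}$ is obtained by
attaching a new leaf to every vertex of $T_p$. So $T_p$ has $2^{p-1}$ vertices. It
also has a Grundy coloring of order $p$ of all its vertices: inductively, give
color~1 to the new leaves and add 1 to the other colors.

The following doubling argument is classical~\cite{HHB82,GKL99,Zaker06}.

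\begin{lemma}\label{lem:witness}
Let $c$ be a Grundy coloring of order $r$ of $S\subseteq V(G)$. Then $c$ restricts
to a Grundy coloring of order $r$ of a set $W\subseteq S$ such that $G[W]$ is
connected and $|W|\leqslant 2^{r-1}$, with equality if $G[W]$ is a tree.
\end{lemma}

\begin{proof}
Let $W_r$ consist of one vertex of color $r$. For $j=r-1,\ldots,1$, every vertex of
$W_{j+1}$ has a color larger than $j$, so it can pick a neighbor of color $j$. Add
the picked vertices to $W_{j+1}$ to form $W_j$, and finally set $W:=W_1$. Each
$G[W_j]$ is connected. A vertex of $W$ with color $i$ lies in $W_i$, so it has picked
a neighbor of each smaller color. Each step at most doubles the size of the set. If
some step does less, then two vertices of the connected set $W_{j+1}$ have picked the
same vertex outside $W_{j+1}$, and $G[W]$ contains a cycle.
\end{proof}

\subsection{ETH and the source problem}\label{subsec:problems}

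The ETH~\cite{IP01} states that, for some $\varepsilon>0$, \textsc{3-SAT} on $n$
variables has no $O(2^{\varepsilon n})$-time algorithm. Our starting point is the
following problem.

\defparproblem{\csp}{A domain $[N]$ and a list of $m$ constraints $(x,y,R)$, where
$x,y$ are distinct variables and $R\subseteq[N]^2$ is given as an $N\times N$ Boolean
matrix.}{$m$}{Is there an assignment $\alpha$ of values in $[N]$ to the variables
such that $(\alpha(x),\alpha(y))\in R$ for every constraint $(x,y,R)$?}

The variables are those occurring in the list, so there are at most $2m$ of them. The
W[1]-hard problem \textsc{$k$-Clique}~\cite{DF95} is a special case with
$m=\binom k2$: take $k$ variables ranging over the vertices, and require every two to
be adjacent. Hence \csp is W[1]-hard. The quantitative bound comes from the theorem
of Marx that also underlies~\cite{ABKS}.

\begin{theorem}[Marx~\cite{Marx10}; see {\cite[Theorem 1.4]{KMPS24}}]\label{thm:marx}
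If \csp can be solved in time $f(m)N^{o(m/\log m)}$ for a computable function $f$,
then the ETH fails.
\end{theorem}

For membership we use the standard fact that deciding whether a graph satisfies an
existential first-order sentence, parameterized by the length of the sentence, is in
W[1]~\cite{FG06}.

\section{Barriers to a Short Proof}\label{sec:barriers}

A reduction to \gr has to transmit a choice among arbitrarily many values without
letting large colors appear along the way. Aboulker et al.\ do this by chaining
half-graphs, and point out that the Grundy number of such a path grows with its
length. In the arXiv version of~\cite{ABKS}, they therefore start from subgraph
isomorphism with a 3-regular pattern, encode each pattern vertex by a path of four
half-graphs, and bound the Grundy number of these paths by a separate induction. One
family of gadgets compares the two ends of a path, and a second one tests the edges.
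In our construction a gadget asserts $x=a$ by forcing color~1 on both
$[x\geqslant a]$ and $[x\leqslant a]$. Two such assertions are compared by the edges
of $H_x$ alone. We thus need no path, no gadget for consistency, and no bound on the
number of occurrences of a variable.

The reduction must also verify $m$ conditions with about $\log m$ colors.
In~\cite{ABKS} the gadgets replace subtrees of a large binomial tree. One then has to
locate the top color and to show that the colors down the pruned tree are forced,
which relies on a lemma of~\cite{BFKS18}. We leave the tree intact and attach a
constraint to each of its vertices. It is then enough to know that the entire tree is
used, and Lemma~\ref{lem:witness} gives this by counting.

\section{Avoiding the Barriers: Disjoint Half-Graphs}\label{sec:main}

We need a single fact about half-graphs, already observed in~\cite{ABKS}.

\begin{lemma}\label{lem:half}
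$\Gamma(H_x)\leqslant 3$.
\end{lemma}

\begin{proof}
Otherwise some Grundy coloring has two adjacent vertices of colors 4 and 3. They lie
on opposite sides and each has a neighbor of color~2. So color 2 appears on both
sides, say on $[x\geqslant a]$ and $[x\leqslant b]$. These two literals have
neighbors of color~1, say $[x\leqslant b']$ and $[x\geqslant a']$ respectively. As
vertices of equal color are non-adjacent, we get $a>b'\geqslant a'>b\geqslant a$, a
contradiction.
\end{proof}

We can now give the reduction.

\begin{proposition}\label{prop:reduction}
Given a \csp instance with domain $[N]$ and $m=2^{p-1}$ constraints, where
$p\geqslant4$, one can build in polynomial time a graph $G$ on at most $17mN^2$
vertices such that $\Gamma(G)\leqslant p+6$, with equality if and only if the
instance has a solution.
\end{proposition}

\begin{proof}
Take a copy $T$ of $T_p$ and identify its $m$ vertices with the $m$ constraints, in
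any way. Add a disjoint half-graph $H_x$ for every variable $x$. For every constraint
$t=(x,y,R)$ and every pair $(a,b)\in R$, add a \emph{gadget} $D_t(a,b)$ on twelve new
vertices $u_i,v_i,w_i$, $i\in[4]$, with the following edges (see
Figure~\ref{fig:gadget}):
\begin{itemize}
\item $w_1,w_2,w_3,w_4$ form a clique, and each $w_i$ is adjacent to $u_i$ and $v_i$;
\item $v_1,v_2,v_3,v_4$ are adjacent to $[x\geqslant a]$, $[x\leqslant a]$,
  $[y\geqslant b]$, $[y\leqslant b]$, respectively;
\item $t$ is adjacent to all twelve vertices.
\end{itemize}
This is the graph $G$. It has at most $m+4mN+12mN^2\leqslant17mN^2$ vertices. Note
that $u_i$, $v_i$, and $w_i$ have degree 2, 3, and 6, respectively.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={draw,circle,inner sep=1pt,minimum size=6mm}]
  \foreach \h/\col in {1/3,2/4,3/5,4/6}{
    \node[vx,label=below right:$w_\h$] (w\h) at (3*\h,2.6) {$\col$};
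    \node[vx,label=left:$u_\h$] (u\h) at (3*\h-0.9,1.4) {$1$};
    \node[vx,label=right:$v_\h$] (v\h) at (3*\h,1.4) {$2$};
    \node[vx] (s\h) at (3*\h,0) {$1$};
    \draw (u\h) -- (w\h) -- (v\h) -- (s\h);
  }
  \draw (w1) -- (w2) -- (w3) -- (w4);
  \draw (w1) to[bend left=18] (w3);
  \draw (w2) to[bend left=18] (w4);
  \draw (w1) to[bend left=24] (w4);
  \draw[dashed,rounded corners] (1,0.8) rectangle (13.1,4.05);
  \node[vx] (t) at (7.5,4.95) {$t$};
  \draw[line width=2pt] (t) -- (7.5,4.05);
  \node at (3,-0.7) {$[x\geqslant a]$};
  \node at (6,-0.7) {$[x\leqslant a]$};
  \node at (9,-0.7) {$[y\geqslant b]$};
  \node at (12,-0.7) {$[y\leqslant b]$};
\end{tikzpicture}
\caption{The gadget $D_t(a,b)$, in the dashed box, with its intended colors. The
thick line joins $t$ to the whole box. The four literals may be shared with other
gadgets.}
\label{fig:gadget}
\end{figure}

\paragraph*{A solution implies $\Gamma(G)\geqslant p+6$.}
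Let $\alpha$ be a solution. Give color 1 to all the literals that are true under
$\alpha$; no two of them are adjacent. For every constraint $t=(x,y,R)$, the gadget
$D_t(\alpha(x),\alpha(y))$ exists and its four literals have color~1. In this gadget,
give $u_i$, $v_i$, $w_i$ the colors $1$, $2$, $i+2$. Now every vertex of $T$ has
neighbors of all the colors $1,\ldots,6$. Color $T$ by its Grundy coloring of order
$p$, increased by~6. The result is a Grundy coloring of order $p+6$ of a subset
of $V(G)$.

\paragraph*{$\Gamma(G)\geqslant p+6$ implies equality and a solution.}
Let $c$ be a Grundy coloring of $V(G)$ of order $r+6$, with $r\geqslant p$. Call a
vertex \emph{high} if its color exceeds 6.

\smallskip
\emph{Step 1: $r=p$ and every vertex of $T$ is high.}
The map $c-6$ is a Grundy coloring of order $r$ of the high vertices. Let $W$ be the
set that Lemma~\ref{lem:witness} extracts from it. A gadget vertex has degree at
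most~6, so if it is high, its neighbors are used up by the colors $1,\ldots,6$ and
none of them is high. Since $G[W]$ is connected and has more than one vertex, $W$
contains no gadget vertex. Hence $W$ lies within $T$ or within one half-graph.
Lemma~\ref{lem:half} excludes the latter, because $r\geqslant4$. So $G[W]$ is a
subtree of $T$, and $2^{r-1}=|W|\leqslant|V(T)|=2^{p-1}$. Therefore $r=p$ and
$W=V(T)$.

\smallskip
\emph{Step 2: every constraint $t$ has a gadget whose four literals have color 1.}
By Step~1, $t$ has a neighbor of color~6, which is not in $T$ and so belongs to some
gadget $D_t(a,b)$. This vertex has five neighbors of colors $1,\ldots,5$ in addition
to $t$. It is thus some $w_j$, and these five colors are carried by $u_j$, $v_j$, and
the three other vertices $w_i$. Each of $u_j,v_j$ has at most one neighbor besides
$w_j$ and $t$, so its color is at most~2. The clique $\{w_1,w_2,w_3,w_4\}$
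consequently carries the colors $3,4,5,6$.

Each $w_i$ now needs a neighbor of color 2, which can only be $u_i$ or $v_i$. That
neighbor in turn needs a neighbor of color 1, which is neither $w_i$ nor $t$. The
only possibility is that $v_i$ has color~2 and its literal has color~1.

\smallskip
\emph{Step 3: these gadgets agree.}
For each constraint $t=(x,y,R)$, fix a gadget $D_t(a,b)$ given by Step~2, and say
that $t$ \emph{proposes} $a$ for $x$ and $b$ for $y$. Suppose that $a$ and $a'$ are
both proposed for a variable $x$. Then $[x\geqslant a]$ and $[x\leqslant a']$ both
have color~1, so they are non-adjacent, that is, $a\leqslant a'$. By symmetry $a=a'$.
Every variable is therefore proposed exactly one value. This assignment is a
solution, since each constraint proposes a pair of its own relation.
\end{proof}

The theorem of Aboulker et al.\ follows.

\begin{theorem}\label{thm:main}
\gr is W[1]-complete. Unless the ETH fails, there is no computable function $f$ for
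which it can be solved on $n$-vertex graphs in time $f(q)n^{o(2^{q-\log q})}$, or in
time $f(q)n^{2^{o(q)}}$. This holds whether $q$ denotes the requested number of
colors or the Grundy number of the input graph.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:witness}, applied to the first $q$ colors of a Grundy coloring,
$\Gamma(G)\geqslant q$ holds if and only if $G$ has an induced subgraph with at most
$2^{q-1}$ vertices and Grundy number at least $q$. The finite list of such graphs can
be computed from $q$, and containing one of them as an induced subgraph is expressed
by an existential first-order sentence. So the problem is in W[1].

Given a \csp instance with $m$ constraints, set $p:=\max(4,\lceil\log m\rceil+1)$ and
repeat constraints until there are $2^{p-1}=O(m)$ of them.
Proposition~\ref{prop:reduction} yields an equivalent instance $(G,q)$ of \gr with
\[
  n=O(mN^2)\qquad\text{and}\qquad \Gamma(G)\leqslant q=p+6=\log m+O(1).
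\]
This is a parameterized reduction, which proves W[1]-hardness.

Finally, suppose that \gr is solvable in time $f(q)n^{g(q)}$, with $f$ computable and
$g(q)=o(2^q/q)$. Both running times in the statement are of this form. We may replace
$f$ and $g$ by their running maxima: $f$ stays computable, and $g$ stays $o(2^q/q)$
because $2^q/q$ is non-decreasing and unbounded. As $\Gamma(G)\leqslant q$, the time
bound then applies to our instance under either reading of the parameter. Since
$2^q/q=O(m/\log m)$, we solve \csp in time
\[
  (mN)^{O(1)}+f(q)\cdot\bigl(O(mN^2)\bigr)^{g(q)}\leqslant f'(m)\,N^{o(m/\log m)}
\]
for a computable function $f'$. By Theorem~\ref{thm:marx}, the ETH fails.
\end{proof}

\end{document}
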